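\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[left=2cm, right=2cm, top=2cm, bottom=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\db}{\bar\partial}

\begin{document}

\title{Two-Dimensional Finite-Gap Schr\"odinger Operators as Limits of Integrable Difference Operators on a Real Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate every two-dimensional Schr\"odinger operator that is finite-gap at one energy level by integrable four-point operators on a square lattice in the real plane. The approximation is of second order, and no solutions are gained or lost in the limit. For real Veselov--Novikov operators we construct self-adjoint integrable five-point operators whose Dirichlet resolvents converge in norm with error $O(h^2)$. The spectral curve of the difference operators is the original curve with one handle attached. Translation-invariant constructions that keep the original curve are shown to have spurious solutions.
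\end{abstract}

\section{Introduction}

This paper concerns integrable difference approximations of the operators
\begin{equation}\label{H}
H=\partial\db+A(z,\bar z)\db+u(z,\bar z),\qquad \partial=\partial_z,\quad \db=\partial_{\bar z},\quad z=x+iy,
\end{equation}
which Dubrovin, Krichever and Novikov \cite{DKN} constructed from a Riemann surface $\Gamma$ of genus $g$ with two marked points $p,q$. Veselov and Novikov \cite{VN} found conditions under which $A=0$ and $u$ is real.

Leonchik, Mauleshova and Mironov \cite{LMM}, continuing \cite{MM} and \cite{LM}, obtained $H$ as a limit of four-point difference operators with the same spectral curve, with error $O(\varepsilon)+O(\delta)$. Their operators shift $z$ by $\varepsilon$ and $\bar z$ by $\delta$ independently. They therefore act on functions of two complex variables, and not on functions on the plane where $H$ is elliptic. The limit is taken term by term in a Taylor expansion and gives no information about boundary value problems or spectra.

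We strengthen this result as follows. In the setting of \cite{LMM}, the error can be reduced to $O(|\varepsilon|^2+|\delta|^2)$, both for the operator and for the Baker--Akhiezer function (Theorem 1). On the real lattice $\Lambda_h=h\mathbb Z+ih\mathbb Z$, however, keeping the curve $\Gamma$ produces spurious solutions (Theorem 2). To remove them we join $p$ and $q$ by a thin handle and place the marked points of the difference operator inside it. This leads to the two main results.

For arbitrary spectral data we obtain scalar integrable four-point operators on $\Lambda_h$. Every bounded sequence of their solutions has a subsequence converging to a solution of the equation for $H$, and every solution of that equation is approximated with error $O(h^2)$ (Theorem 3). For Veselov--Novikov data we obtain symmetric integrable five-point operators. In the real case they are self-adjoint, and their Dirichlet resolvents and eigenvalues on squares converge with error $O(h^2)$ (Theorem 4). All statements concern bounded domains in which $H$ is nonsingular. We make no claim about resolvents on the whole plane or about preservation of periodicity.

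The difference operators themselves belong to known classes. Finite-gap four-point operators are due to Krichever \cite{K} (see also \cite{Fo}). Their five-point reductions were found by Doliwa, Grinevich, Nieszporski and Santini \cite{DGNS} and, for involutions without fixed points, by Grushevsky and Krichever \cite{GK}; see also \cite{V}. For $g=0$ our five-point operator is, up to gauge, the massive Laplacian of Boutillier, de Tili\`ere and Raschel \cite{BTR}, whose continuum limit is treated in \cite{R}. Near-critical dimers with a variable mass are studied in \cite{BMR}, and degenerations of Fock's dimer model in \cite{I}. What is new here, as far as we know, is the realization of a given operator (\ref{H}) of any genus as a limit of such operators on a real lattice, together with the convergence theorems and the obstruction. We borrow the plumbing construction \cite{Fay}, the discrete exponential \cite{Du}, and the idea of storing two components in one lattice function \cite{S}. Theorem 2 is an analogue of fermion doubling \cite{NN}.

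In Section 2 we recall the two-point Baker--Akhiezer function, prove a perturbation lemma, and study difference operators with spectral curve $\Gamma$ (Theorems 1 and 2). In Section 3 we attach the handle and prove Theorems 3 and 4.

\section{Finite-Gap Operators with a Fixed Spectral Curve}

\subsection{Two-Point Baker--Akhiezer Function}

Let $\gamma$ be a non-special effective divisor of degree $g$ on $\Gamma\setminus\{p,q\}$, and let $w_1,w_2$ be local parameters at $p,q$. The function $\varphi(z,\bar z,P)$ of \cite{DKN} is meromorphic on $\Gamma\setminus\{p,q\}$ with poles bounded by $\gamma$. Near $p$ and $q$, respectively,
$$
\varphi=e^{z/w_1}(1+\xi w_1+\ldots),\qquad \varphi=e^{\bar z/w_2}(c+\eta w_2+\ldots).
$$
It satisfies $H\varphi=0$, where $A=-\partial\ln c$ and $u=-\db\xi$.

Call $z$ \emph{regular} if every nonzero function with such poles and exponential factors has nonzero leading coefficients at both $p$ and $q$. Equivalently, neither of the two theta functions in the formula for $A$ vanishes at $z$ (see \cite{DKN} or \cite[Section 2.2]{LMM}). The point $z=0$ is regular. On the open set of regular points, $\varphi,c,A,u$ are real-analytic and $c\ne0$.

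Throughout, $D\subset\mathbb C$ is a bounded domain whose closure consists of regular points. Estimates are uniform in $z\in\overline D$, and $C$ denotes constants independent of the lattice step.

\subsection{Perturbations of the Baker--Akhiezer Function}

Choose $r>0$ so that the discs $|w_1|<2r$ and $|w_2|<2r$ are disjoint and do not meet $\gamma$. Let $K$ be $\Gamma$ with the discs $|w_j|<r$ removed, and let $C_1,C_2$ be its boundary circles. Let $W$ be the Banach algebra of series $\sum_{j\in\mathbb Z}a_jw^j$ with norm $\sum|a_j|r^j$.

Denote by $\mathcal B$ the space of functions that are meromorphic inside $K$ with poles bounded by $\gamma$ and have continuous boundary values in $W$ on both circles. The norms of the boundary values make $\mathcal B$ a Banach space. To see this, multiply by a holomorphic function on $\Gamma\setminus\{p\}$ with zero divisor $\gamma$ and apply the maximum principle. Estimates for elements of $\mathcal B$ are understood in this norm.

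Fix $d\in\{0,1\}$ and $\nu=\pm1$. Given invertible $E_1,E_2\in W$ and $\psi\in\mathcal B$, write
$$
\psi/E_1=\sum a_jw_1^j\quad\text{on }C_1,\qquad w_2^d\,\psi/E_2=\sum b_jw_2^j\quad\text{on }C_2 .
$$
For $|t|<r^2$ consider the conditions
\begin{equation}\label{G}
a_{-j}=\nu t^jb_j,\qquad b_{-j}=\nu t^ja_j,\qquad j\ge1 .
\end{equation}

\begin{lemma}
Let $z$ be regular and let $(E_1,E_2,t)$ be close to $(e^{z/w_1},e^{\bar z/w_2},0)$. Then (\ref{G}) has a unique solution $\psi\in\mathcal B$ with prescribed $a_0$ if $d=0$, and with prescribed $a_0,b_0$ if $d=1$. This solution is holomorphic in $(E_1,E_2,t)$.
\end{lemma}

{\bf Proof.} Assign to $\psi$ the prescribed coefficients and the two series
$$
\sum_{j\ge1}(a_{-j}-\nu t^jb_j)w^{-j},\qquad \sum_{j\ge1}(b_{-j}-\nu t^ja_j)w^{-j}
$$
in $W$. This bounded linear map depends holomorphically on $(E_1,E_2,t)$. It therefore suffices to prove that it is bijective at the base point. There it records the terms of degree $\le0$ in $e^{-z/w_1}\psi$ and the terms of degree $<0$ in $e^{-\bar z/w_2}\psi$.

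Let $\mathcal N$ be the line bundle whose local sections are functions with poles bounded by $\gamma$ such that $e^{-z/w_1}\psi$ is holomorphic and vanishes at $p$, and $e^{-\bar z/w_2}\psi$ is holomorphic at $q$. Its degree is $g-1$, and $H^0(\mathcal N)=0$ because $z$ is regular. Hence the map is injective, and $H^1(\mathcal N)=0$ by the Riemann--Roch theorem.

Any prescribed series converge for $|w_j|\ge r$. Multiplied by the exponentials, they define a cocycle of $\mathcal N$ for the cover by the interior of $K$ and the discs $|w_j|<2r$. This cocycle is a coboundary. So there is a function $\psi$ inside $K$ that differs from it by sections of $\mathcal N$ over these discs. This $\psi$ lies in $\mathcal B$ and is the required preimage. Lemma 1 is proved.

By compactness and uniqueness, the lemma holds uniformly for $z\in\overline D$. For $t=0$, conditions (\ref{G}) say that $\psi/E_1$ and $w_2^d\psi/E_2$ extend holomorphically to the removed discs.

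\subsection{Difference Operators with Spectral Curve $\Gamma$}

First let $z_1,z_2$ be independent complex variables, as in \cite{LMM}. Put $t=d=0$, $a_0=1$ and
$$
E_1=\Big(\frac{2w_1+\varepsilon}{2w_1-\varepsilon}\Big)^{z_1/\varepsilon},\qquad
E_2=\Big(\frac{2w_2+\delta}{2w_2-\delta}\Big)^{z_2/\delta},
$$
with the branches equal to $1$ at $w_j=\infty$. These functions are holomorphic in $z_1,z_2,\varepsilon^2,\delta^2$. At $\varepsilon=\delta=0$ they equal $e^{z_1/w_1}$ and $e^{z_2/w_2}$. Lemma 1 gives a function $\psi_{\varepsilon,\delta}(z_1,z_2,P)$ for $(z_1,z_2)$ near $\{(z,\bar z):z\in\overline D\}$. For $z_1\in\varepsilon\mathbb Z$, $z_2\in\delta\mathbb Z$ it is rational on $\Gamma$.

\begin{theorem}
The function $\psi_{\varepsilon,\delta}$ lies in the kernel of an operator
$$
L_{\varepsilon,\delta}F=\frac1{\varepsilon\delta}\sum_{j,l=\pm1}jl\,m_{jl}\,F\Big(z_1+\frac{j\varepsilon}2,\ z_2+\frac{l\delta}2\Big),
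$$
where the $m_{jl}$ are holomorphic in $z_1,z_2,\varepsilon,\delta$ and equal $1$ at $\varepsilon=\delta=0$. For $z_1=z$, $z_2=\bar z$ and holomorphic $F$,
$$
\psi_{\varepsilon,\delta}=\varphi+O(|\varepsilon|^2+|\delta|^2),\qquad L_{\varepsilon,\delta}F=HF+O(|\varepsilon|^2+|\delta|^2).
$$
\end{theorem}

{\bf Proof.} The first estimate follows from Lemma 1. Let $\psi_{jl}$ be the values of $\psi_{\varepsilon,\delta}$ at the four shifted points, and let $f_{jl},\tilde f_{jl}$ be the corresponding quotients $\psi/E_1$, $\psi/E_2$. Consider the equations
\begin{equation}\label{m0}
m_{j+}f_{j+}(j\varepsilon/2)=m_{j-}f_{j-}(j\varepsilon/2),\qquad
m_{+l}\tilde f_{+l}(l\delta/2)=m_{-l}\tilde f_{-l}(l\delta/2).
\end{equation}
At $\varepsilon=\delta=0$ the values of $f_{jl}$ and $\tilde f_{jl}$ here are $1$ and $c\neq0$. Hence the three equations with $j=\pm1$ and $l=1$, together with $\sum m_{jl}=4$, determine holomorphic functions $m_{jl}$.

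Divide $S=\sum jl\,m_{jl}\psi_{jl}$ by the factors $E_1,E_2$ of $\psi_{--}$. The quotients are
$$
\frac{\sum jl\,m_{jl}(2w_1+j\varepsilon)f_{jl}}{2w_1-\varepsilon},\qquad
\frac{\sum jl\,m_{jl}(2w_2+l\delta)\tilde f_{jl}}{2w_2-\delta}.
$$
They have no poles, so $S$ is a multiple of $\psi_{--}$ by Lemma 1. The first quotient vanishes at $w_1=-\varepsilon/2$, so $S=0$. In particular, the fourth equation in (\ref{m0}) also holds.

The system (\ref{m0}) is invariant under $(\varepsilon,j)\mapsto(-\varepsilon,-j)$ and under $(\delta,l)\mapsto(-\delta,-l)$. Thus $\varepsilon\delta L_{\varepsilon,\delta}F$ is odd in $\varepsilon$ and odd in $\delta$. It follows that $L_{\varepsilon,\delta}F=H'F+O(|\varepsilon|^2+|\delta|^2)$, where $H'-\partial\db$ has order at most one and $H'\varphi=0$. The expansions at $p$ and $q$ show that $\varphi,\partial\varphi,\db\varphi$ are linearly independent functions of $P$. Hence $H'=H$. Theorem 1 is proved.

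\medskip
Now let $z=h(n+im)\in\Lambda_h$. We identify lattice functions with step functions that are constant on squares of side $h$ centred at the nodes.

To keep the curve $\Gamma$, one replaces the exponentials at $p$ and $q$ by powers of rational functions. We allow any number of marked points. Let $X_h,Y_h,\tilde X_h,\tilde Y_h$ be rational functions whose zeros and poles tend to $0$ as $h\to0$. Assume that
$$
\frac{\ln X_h}h\to\frac1w,\qquad \frac{\ln Y_h}h\to\frac iw,\qquad
\frac{\ln\tilde X_h}h\to\frac1w,\qquad \frac{\ln\tilde Y_h}h\to-\frac iw
$$
uniformly on $|w|\ge\rho$ for each $\rho>0$. Apply Lemma 1 with $t=d=0$, $a_0=1$, $E_1=X_h^nY_h^m$ and $E_2=\tilde X_h^n\tilde Y_h^m$. It gives a discrete Baker--Akhiezer function $\phi_h(z,P)$, which is rational on $\Gamma$ and tends to $\varphi$ on $K$.

\begin{theorem}
Suppose that $u$ is not constant. Then there are points $P_h\in\Gamma$ such that $C^{-1}\le|\phi_h(z,P_h)|\le C$ in $D$, but no subsequence of $\phi_h(\cdot,P_h)$ converges weakly in $L^2(D)$ to a nonzero solution of $HF=0$.
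\end{theorem}

Thus every difference operator annihilating $\phi_h$ has spurious solutions, whatever its stencil.

{\bf Proof.} Fix $\alpha\in\{0,1\}$ and a small $\rho$. In the disc $|w|\le\rho$ consider the vector field
$$
\big(h^{-1}\ln|X_h|-\alpha,\ h^{-1}\ln|Y_h|\big).
$$
On the boundary circle it tends to $(\operatorname{Re}w/\rho^2-\alpha,\ \operatorname{Im}w/\rho^2)$, so its winding number there is $1$ for small $h$. Near a zero or pole of $X_h$ or $Y_h$, one component has constant sign, so the winding number around such a point is $0$. The field therefore vanishes somewhere in the disc.

Since $\rho$ is arbitrary, there are points $P_h\to p$ at which $|X_h|=e^{\alpha h}$ and $|Y_h|=1$. The functions $\phi_h/E_1$ are holomorphic and uniformly bounded in $|w_1|<r$, and they equal $1$ at $p$. Hence
$$
\phi_h(z,P_h)=e^{\alpha x+i(k_h'x+k_h''y)}(1+o(1))
$$
at the nodes, with real $k_h',k_h''\in[-\pi/h,\pi/h]$.

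If $|k_h'|+|k_h''|\to\infty$ along a subsequence, summation by parts shows that this subsequence tends weakly to zero. So every nonzero weak limit has the form $e^{az+b\bar z}$ with $\operatorname{Re}(a+b)=\alpha$.

If the theorem failed for both values of $\alpha$, the identity $ab+Ab+u=0$ would hold in $D$ for two different pairs $(a,b)$. If their second entries differ, then $A$ and $u$ are constant. If they coincide, then $b=0$ and $u=0$. Both cases are excluded. Theorem 2 is proved.

\section{Difference Operators on a Real Lattice}

\subsection{The Spectral Curve $\Gamma_h$}

Put $t=h^2/4$ and attach to $K$ the \emph{neck}
$$
\{(w_1,w_2):\ w_1w_2=t,\ |w_1|\le r,\ |w_2|\le r\}.
$$
The result is a smooth curve $\Gamma_h$ of genus $g+1$. For $e\in\{\pm1,\pm i\}$, let $P_e$ be the point $(w_1,w_2)=(eh/2,\bar eh/2)$, and set
$$
X_e(w)=\frac{2w+eh}{2w-eh},\qquad
E_1(z)=X_1(w_1)^{x/h}X_i(w_1)^{y/h},\qquad E_2(z)=X_1(w_2)^{x/h}X_{-i}(w_2)^{y/h}.
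$$
As elements of $W$, the functions $E_1,E_2$ are holomorphic in $x,y,h^2$. At $h=0$ they equal $e^{z/w_1}$ and $e^{\bar z/w_2}$. The construction rests on the identity
\begin{equation}\label{key}
X_{\bar e}(w_2)=-X_e(w_1)\qquad\text{for } w_1w_2=h^2/4 .
\end{equation}
From now on $X_e$ means $X_e(w_1)$.

Call $\psi\in\mathcal B$ \emph{admissible} for $(z,\nu)$ if there is a function $f$, holomorphic in the neck and continuous up to its boundary, such that
\begin{equation}\label{adm}
\psi=E_1(z)f\quad\text{on }C_1,\qquad w_2^d\,\psi=\nu E_2(z)f\quad\text{on }C_2 .
\end{equation}
Comparing Laurent coefficients, we see that this is equivalent to (\ref{G}) together with $b_0=\nu a_0$. In that case
\begin{equation}\label{f}
f=a_0+\sum_{j\ge1}\big(a_jw_1^j+\nu b_jw_2^j\big).
\end{equation}
By Lemma 1, an admissible function is determined by $a_0$. Identity (\ref{key}) gives the following rule.

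\medskip
\noindent{\bf Shift rule.} \emph{If $\psi$ is admissible for $(z+he_1+\ldots+he_k,\,(-1)^k\nu)$ with neck function $f$, then it satisfies (\ref{adm}) for $(z,\nu)$ with $f$ replaced by $X_{e_1}\cdots X_{e_k}f$.}

\subsection{Four-Point Operators}

Let $d=1$. Denote by $\psi^\nu(z,P)$ the admissible function with $a_0=1$, $b_0=\nu$, and by $f^\nu$ its neck function. Both exist by Lemma 1, and $\psi^\nu$ is holomorphic in $x,y,h^2$.

Put $\nu(z)=(-1)^{n+m}$ at the node $z=h(n+im)$ and at the centre $z+h(1+i)/2$ of the adjacent cell. Define
$$
\psi_h(z,P)=\psi^{\nu(z)}(z,P),\qquad IF=F+\nu c^{-1}\db F,\qquad \|f\|_{D}^2=h^2\sum_{z\in D}|f(z)|^2 .
$$
The map $I$ encodes a smooth function as a lattice function. The mean of $IF$ over the corners of a cell is the value of $F$ at its centre, up to $O(h^2)$.

\begin{theorem}
For small $h$ there is an operator
$$
(L_hf)(z)=\frac1{2h}\sum_{s=(\pm1\pm i)/2}s\,m_s(z)\,f(z+hs),\qquad m_s=1+O(h),
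$$
defined at the centres $z\in D$ of the cells of $\Lambda_h$, with the following properties. In parts 3 and 4, $R$ is any smooth function in $D$.

\noindent{\bf 1}. $L_h\psi_h=0$. At a node $z=h(n+im)$, the ratio $\psi_h(z,P)/\psi_h(0,P)$ is a rational function on $\Gamma_h$ with divisor
$$
n(P_{-1}-P_1)+m(P_{-i}-P_i)+\gamma_{n,m}-\gamma_{0,0},
$$
where the $\gamma_{n,m}$ are non-special effective divisors of degree $g+1$.

\noindent{\bf 2}. $\psi_h=I\varphi+O(h^2)$, and $L_hIF=i\nu c^{-1}HF+O(h^2)$ for smooth $F$.

\noindent{\bf 3}. Suppose that $L_hf_h=i\nu R/c$ in $D$ and $\|f_h\|_D\le C$. Then there are a subsequence and a smooth solution of $HF=R$ such that $\|f_h-IF\|_{D'}\to0$ for every $D'\Subset D$.

\noindent{\bf 4}. If $HF=R$ in $D$ and $D'\Subset D$, then there are solutions of $L_hf_h=i\nu R/c$ in $D'$ with $\|f_h-IF\|_{D'}\le Ch^2$.
\end{theorem}

For parts 3 and 4 we need a compactness lemma. Let $L_h^0$ be the operator with all $m_s=1$. For a pair $\Phi=(F,G)$ write $[\Phi]=F+\nu G$.

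\begin{lemma}
Let $f_h$ be lattice functions supported in a fixed disc, with $\|f_h\|+\|L_h^0f_h\|\le C$. Then $f_h-[\Phi]\to0$ in $L^2$ along a subsequence, for some $\Phi\in L^2\times L^2$, and $\|f_h\|\to\|\Phi\|$. The same holds with nodes and centres interchanged.
\end{lemma}

{\bf Proof.} At frequency $k=(k',k'')$, the squared modulus of the symbol of $L_h^0$ is
$$
\frac{1-\cos hk'\cos hk''}{2h^2}.
$$
On the torus $(\mathbb R/2\pi h^{-1}\mathbb Z)^2$ it is at least $C^{-1}\operatorname{dist}(k,\{0,k^*\})^2$, where $k^*=(\pi/h,\pi/h)$. Hence the integral of $|\hat f_h|^2$ outside the $M$-neighbourhoods of $0$ and $k^*$ is at most $C/M^2$.

Multiplication by $\nu$ shifts frequencies by $k^*$. The transforms $\hat f_h$ and $\widehat{\nu f_h}$ are uniformly bounded together with their gradients. Along a subsequence they converge locally uniformly to some $\hat F,\hat G\in L^2$. Thus $f_h\rightharpoonup F$, $\nu f_h\rightharpoonup G$ and $\|f_h\|^2\to\|F\|^2+\|G\|^2$. Since $\nu$ tends weakly to zero, expanding $\|f_h-F-\nu G\|^2$ shows that it tends to zero. Lemma 2 is proved.

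\medskip
{\bf Proof of Theorem 3.} \emph{Part 1.} Fix $z$ and $\nu$. For $s=(j+il)/2$ put $\nu_s=jl\nu$. If $z$ is a centre and $\nu=\nu(z)$, this is the parity of the corner $z+hs$. Let $\psi_s$ and $f_s$ be the functions $\psi^{\nu_s}$ and $f^{\nu_s}$ at $z+hs$.

For two adjacent corners $s,s'$, with $e=s+s'$, consider the equation
\begin{equation}\label{m}
m_sf_s(P_e)=m_{s'}f_{s'}(P_e).
\end{equation}
By (\ref{f}), the values $f_s(P_e)$ are holomorphic in $x,y,h$ and equal $1$ at $h=0$. Define the $m_s$ by the three equations with $e=1,i,-1$ and by $\sum m_s=4$. They are holomorphic in $x,y,h$.

By the shift rule, $S=\sum s\,m_s\psi_s$ satisfies (\ref{adm}) at the corner $s_0=-(1+i)/2$ with the neck function
$$
\frac{\sum_s s\,m_s\,(2w_1+jh)(2w_1+ilh)\,f_s}{(2w_1-h)(2w_1-ih)} .
$$
At $P_e$ only the two corners with $s+s'=e$ contribute to the numerator. Their weights are opposite: they equal $2ilh^2$ for $e=\pm1$ and $-2jh^2$ for $e=\pm i$. So the numerator vanishes at $P_e$ exactly when (\ref{m}) holds.

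The neck function therefore has no poles, and $S$ is a multiple of $\psi_{s_0}$. It vanishes at $P_{-1}$, whereas $f_{s_0}(P_{-1})\ne0$. Hence $S=0$. This proves $L_h\psi_h=0$, and also (\ref{m}) for $e=-i$.

At a node we have $E_2=\nu E_1$ in the neck, by (\ref{key}). So $\psi_h(z)/\psi_h(0)$ continues across both circles as $X_1^nX_i^mf^{\nu}(z)/f^{1}(0)$. Let $\gamma_{n,m}$ be the divisor $(\psi_h)+\gamma$ on $K$ together with the zeros of $f^\nu$ in the neck. By (\ref{adm}) and the argument principle, its degree is $g+d=g+1$. If a rational function on $\Gamma_h$ has poles bounded by $\gamma_{n,m}$, then its product with $\psi_h$ is admissible, so the function is constant. Thus $\gamma_{n,m}$ is non-special.

\emph{Part 2.} At $h=0$ the function $\varphi+\nu c^{-1}\db\varphi$ satisfies (\ref{G}) with $a_0=1$, $b_0=\nu$. It therefore equals $\psi^\nu$, which gives the first estimate. Its next coefficients are
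$$
a_1=\xi-\nu u/c,\qquad \nu b_1=\eta_1+\nu c,\qquad\text{where } \eta_1=(\eta+\db c)/c .
$$
On the circle $|w_1|=h/2$ we have $w_2=\bar w_1$. There (\ref{f}) gives
$$
f^\nu=1+\xi w_1+\eta_1\bar w_1+\nu\ell(w_1)+O(h^2),\qquad \ell(w)=c\bar w-\frac ucw .
$$
Adjacent corners have $\nu_{s'}=-\nu_s$, so (\ref{m}) becomes
$$
m_s-m_{s'}=-h\nu_s\ell(s)+h\nu_{s'}\ell(s')+O(h^2).
$$
Since $\sum\nu_s\ell(s)=0$, we obtain
\begin{equation}\label{mexp}
m_s=1-h\nu_s\ell(s)+O(h^2).
\end{equation}

We now use the identities
$$
\sum s=\sum s^2=0,\qquad \sum|s|^2=2,\qquad s\nu_s=i\nu\bar s .
$$
They imply $\sum s\ell(s)=2c$ and $\sum s\nu_s\ell(s)=-2i\nu u/c$. For smooth $\Phi=(F,G)$, Taylor's formula and (\ref{mexp}) then give
$$
L_h[\Phi]=\db F-cG+i\nu\Big(\partial G+\frac ucF\Big)+O(h).
$$
The four equations (\ref{m}) are invariant under $(h,s,e)\mapsto(-h,-s,-e)$. So replacing $h$ by $-h$ interchanges $m_s$ and $m_{-s}$, and $L_h[\Phi]$ is even in $h$ for fixed $z,\nu$. Therefore
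\begin{equation}\label{D}
L_h[\Phi]=[\mathcal D\Phi]+O(h^2),\qquad
\mathcal D=\begin{pmatrix}\db&-c\\ iu/c&i\partial\end{pmatrix}.
\end{equation}
Since $A=-\partial\ln c$, we have $\mathcal D(F,c^{-1}\db F)=(0,ic^{-1}HF)$. This proves part 2.

\emph{Part 3.} With respect to the pairing $(f,v)=h^2\sum fv$, the transpose of $L_h$ is
$$
(L_h^Tv)(z)=\frac1{2h}\sum_s s\,m_s(z-hs)\,v(z-hs).
$$
Here $m_s(z-hs)=1-h\nu(z)\ell(s)+O(h^2)$, and the same calculation gives
\begin{equation}\label{DT}
L_h^T[\Phi]=[\mathcal D^T\Phi]+O(h),\qquad
\mathcal D^T=\begin{pmatrix}-\db&iu/c\\ -c&-i\partial\end{pmatrix}.
\end{equation}

The operators $L_h-L_h^0$ are uniformly bounded, and so are the commutators of $L_h$ with any fixed $\chi\in C_0^\infty(D)$. Hence Lemma 2 applies to $\chi f_h$. A diagonal subsequence satisfies $f_h-[\Phi]\to0$ in $L^2_{\rm loc}(D)$.

For a test pair $\Phi'$, pass to the limit in
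$$
(f_h,L_h^T[\Phi'])=(i\nu R/c,[\Phi'])
$$
using (\ref{DT}). This gives $\mathcal D\Phi=(0,iR/c)$ in the sense of distributions. Since $\mathcal D$ is elliptic, $\Phi$ is smooth. Hence $G=c^{-1}\db F$ and $HF=R$.

\emph{Part 4.} We claim that, for small $h$,
\begin{equation}\label{low}
\|v\|\le C\|L_h^Tv\|\qquad\text{for all $v$ supported on centres in }D'.
\end{equation}
Otherwise there are $v_h$, with $h\to0$, such that $\|v_h\|=1$ and $\|L_h^Tv_h\|\to0$. Lemma 2 gives a limit $\Phi$ of norm $1$ supported in $\overline{D'}$. By (\ref{D}), it satisfies $\mathcal D^T\Phi=0$ in $D$. This system is elliptic with real-analytic coefficients, so $\Phi$ is real-analytic in $D$. Having compact support, it vanishes, which is a contradiction.

By (\ref{low}) and duality, the equation $L_hf=\rho$ in $D'$ has a solution with $\|f\|\le C\|\rho\|_{D'}$ for every $\rho$. Take $\rho=i\nu R/c-L_hIF$, which is $O(h^2)$ by part 2, and put $f_h=IF+f$. Theorem 3 is proved.

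\medskip
{\bf Remark 1.} By part 1, $\psi_h(z,P)/\psi_h(0,P)$ is the discrete Baker--Akhiezer function of \cite{K} for the data $\{\Gamma_h,\gamma_{0,0},P_{\pm1},P_{\pm i}\}$. Up to a gauge transformation, the coefficients of $L_h$ are therefore given by Krichever's formulas in theta functions of $\Gamma_h$ (see \cite[Section 2]{GK}). By part 3, solutions of $L_hf_h=0$ that are bounded above and away from zero have a subsequence converging weakly to a nonzero solution of $HF=0$. This is the property that fails in Theorem 2.

\subsection{Five-Point Operators}

Suppose that the spectral data satisfy the conditions of \cite{VN}:

\noindent{\bf (P)} There is a holomorphic involution $\sigma$ with exactly two fixed points $p,q$, and $w_j\circ\sigma=-w_j$. The divisor $\gamma+\sigma\gamma$ is the zero divisor of a differential $\Omega$ with simple poles at $p$ and $q$.

Then $c=1$ and $H=\partial\db+u$. The potential is real under the further condition

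\noindent{\bf (R)} There is an antiholomorphic involution $\tau$ commuting with $\sigma$, with $\tau p=q$, $\tau\gamma=\gamma$ and $w_2\circ\tau=\bar w_1$.

Normalize $\Omega$ by $\operatorname{Res}_p\Omega=1$. Comparing divisors and residues gives $\sigma^*\Omega=\Omega$ and, under (R), $\overline{\tau^*\Omega}=-\Omega$. There are unique local parameters with the same first derivatives as $w_1,w_2$ in which
\begin{equation}\label{Om}
\Omega=dw_1/w_1\quad\text{near }p,\qquad \Omega=-dw_2/w_2\quad\text{near }q .
\end{equation}
By uniqueness, they again satisfy (P) and (R). They differ from the old parameters by $O(w_j^3)$, so $\varphi$ and $H$ do not change. We use these parameters to construct $\Gamma_h$.

The differential $\Omega$ then extends holomorphically to $\Gamma_h$ with the same zeros. The involution $\sigma$ extends to the neck as $(w_1,w_2)\mapsto(-w_1,-w_2)$ and has no fixed points on $\Gamma_h$. These are spectral data of the type considered in \cite{GK}.

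Let $d=0$, $\nu=1$, and let $\psi(z,P)$ be the solution of (\ref{G}) with $a_0=1$. Put $z_e=z+(1+i)eh$.

Let $\Pi\subset D$ be a closed square with sides parallel to $1\pm i$. Divide it into $N^2$ squares of side $\sqrt2h$, and let $\Pi_h$ be the set of interior nodes, with the norm $(2h^2\sum|F|^2)^{1/2}$. Let $\mathbf e_k$, $k=(k',k'')\in\mathbb N^2$, be the orthonormal basis of $L^2(\Pi)$ consisting of products of sines. The restrictions of the $\mathbf e_k$ with $k',k''<N$ form an orthonormal basis of $\ell^2(\Pi_h)$. Define the isometry $J:\ell^2(\Pi_h)\to L^2(\Pi)$ by sending each of them to $\mathbf e_k$. We compare resolvents by means of this embedding, in the manner of \cite{NT}.

\begin{theorem}
Assume (P). For small $h$ there is an operator
$$
(H_hF)(z)=\frac1{8h^2}\sum_{e=\pm1,\pm i}\kappa(z,z_e)\big(F(z_e)-F(z)\big)+u_h(z)F(z),\qquad z\in D,
$$
with $\kappa(z,z')=\kappa(z',z)$ and the following properties.

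\noindent{\bf 1}. $H_h\psi=0$. For $z=h(n+im)$ with $n+m$ even, $\psi(z,P)$ is a rational function on $\Gamma_h$ with poles bounded by $\gamma+n(P_1-P_{-1})+m(P_i-P_{-i})$.

\noindent{\bf 2}. $\kappa=1+O(h^2)$, $u_h=u+O(h^2)$, $\psi=\varphi+O(h^2)$, and $H_hF=HF+O(h^2)$ for smooth $F$.

\noindent{\bf 3}. Assume also (R). Then $\kappa>0$ and $u_h$ is real. Let $H^\Pi$ and $H_h^\Pi$ be the self-adjoint operators in $L^2(\Pi)$ and $\ell^2(\Pi_h)$ with Dirichlet boundary conditions. For every $\lambda$ outside the spectrum of $H^\Pi$ and all sufficiently large $N$,
$$
\big\|J(H_h^\Pi-\lambda)^{-1}J^*-(H^\Pi-\lambda)^{-1}\big\|\le Ch^2 .
$$
For each $j$, the $j$-th eigenvalues of $-H_h^\Pi$ and $-H^\Pi$ differ by $O(h^2)$.
\end{theorem}

{\bf Proof.} \emph{Part 1.} The differential $\psi(z,P)\psi(z,\sigma P)\Omega$ is holomorphic inside $K$, and $E_j(-w)=E_j(w)^{-1}$. Cauchy's theorem and (\ref{Om}) give
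$$
\sum_{j\in\mathbb Z}(-1)^ja_ja_{-j}=\sum_{j\in\mathbb Z}(-1)^jb_jb_{-j}.
$$
By (\ref{G}), $a_ja_{-j}=t^ja_jb_j=b_jb_{-j}$ for $j\ge1$. Hence $b_0^2=1$. At $h=0$ we have $b_0=c=1$, so $b_0=1$ by continuity. Thus $\psi$ is admissible. Let $f(z,P)$ be its neck function. At even nodes $E_1=E_2$ in the neck, so $\psi$ continues to the neck as $X_1^nX_i^mf$. This proves the statement about poles.

By the shift rule, the differential $\psi(z_e,P)\psi(z,\sigma P)\Omega$ continues to the neck as
$$
X_eX_{ie}\,f(z_e,P)f(z,\sigma P)\,\frac{dw_1}{w_1}.
$$
Its only poles on $\Gamma_h$ are $P_e$ and $P_{ie}$. The residues of $X_eX_{ie}\,dw_1/w_1$ at these points are $2i$ and $-2i$. By the residue theorem, we may define $\kappa$ by either of the formulas
\begin{equation}\label{kappa}
\kappa(z,z_e)^{-1}=f(z_e,P_e)f(z,P_{-e})=f(z_e,P_{ie})f(z,P_{-ie}).
\end{equation}
Interchanging $z$ and $z_e$ replaces $e$ by $-e$, so $\kappa$ is symmetric.

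The sum $\sum_e\kappa(z,z_e)\psi(z_e)$ satisfies (\ref{adm}) at $z$ with the neck function
$$
\sum_e\kappa(z,z_e)X_eX_{ie}f(z_e,P).
$$
Only the terms with indices $e$ and $-ie$ have a pole at $P_e$. After multiplication by $dw_1/w_1$, their residues are $2i/f(z,P_{-e})$ and $-2i/f(z,P_{-e})$, by (\ref{kappa}). So the poles cancel, and the sum equals $v(z)\psi(z)$ for some $v(z)$ independent of $P$. With
$$
u_h=\frac1{8h^2}\Big(\sum_e\kappa(z,z_e)-v(z)\Big)
$$
we obtain $H_h\psi=0$.

\emph{Part 2.} By Lemma 1, $\psi=\varphi+O(h^2)$, together with all derivatives in $x,y$. Put $s=(1+i)e/2$, and let $z'=z+hs$ be the midpoint of the edge. Then
$$
\kappa(z,z_e)^{-1}=f(z'+hs,P_e)\,f(z'-hs,P_{-e}).
$$
For fixed $z'$ this expression is holomorphic and even in $h$, and it equals $1$ at $h=0$. Hence $\kappa=1+h^2\beta_e(z',h^2)$, where $\beta_e=\beta_{-e}$ is real-analytic. Consequently
$$
(H_h-u_h)F=\frac1{8h^2}\sum_e\big(F(z_e)-F(z)\big)+\frac18\sum_e\beta_e(z+hs,h^2)\big(F(z_e)-F(z)\big).
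$$
The first term is $\partial\db F+O(h^2)$. The second is $O(h^2)$, because the first-order contributions of $e$ and $-e$ cancel.

Near any point of $\overline D$, choose $P\in K\setminus\gamma$ with $\varphi(z,\bar z,P)\ne0$, and take $F=\psi(\cdot,P)$. This gives
$$
u_h=-\partial\db\varphi/\varphi+O(h^2)=u+O(h^2),
$$
and part 2 follows.

\emph{Part 3.} We have $\overline{E_2(\bar w)}=E_1(w)$. So $\overline{\psi(z,\tau P)}$ satisfies (\ref{G}) with the coefficients $\bar b_j,\bar a_j$ in place of $a_j,b_j$. Since $b_0=1$, it coincides with $\psi$, and $b_j=\bar a_j$. By (\ref{f}), $f$ is real on the circle $|w_1|=h/2$. Hence $\kappa$ is real, and it is positive by part 2. Both $\psi$ and $\bar\psi$ satisfy $H_hF=0$, so $u_h$ is real.

Let $T=-\partial\db$ on $\Pi$ with Dirichlet conditions, and let $T_h$ be its five-point approximation with $\kappa=1$. If $\rho$ is the side length of $\Pi$, their eigenvalues on $\mathbf e_k$ are
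$$
\frac{\pi^2|k|^2}{4\rho^2},\qquad \frac{N^2}{\rho^2}\Big(\sin^2\frac{\pi k'}{2N}+\sin^2\frac{\pi k''}{2N}\Big).
$$
For $k',k''<N$, both are at least $|k|^2/C$, and they differ by at most $Ch^2|k|^4$. Thus
\begin{equation}\label{free}
\|T_h^{-1}J^*-J^*T^{-1}\|\le Ch^2,\qquad \|(1-JJ^*)T^{-1}\|\le Ch^2 .
\end{equation}

The restriction of $\mathbf e_k$ to $\Pi_h$ is either zero or $\pm\mathbf e_{k_0}$, where the entries of $k_0$ are less than $N$ and congruent to those of $k$ modulo $2N$ up to sign. For fixed $k_0$, the sum of $|k|^{-4}$ over such $k\neq k_0$ is at most $CN^{-4}$. The Cauchy--Schwarz inequality then gives
$$
\|F|_{\Pi_h}-J^*F\|\le Ch^2\|TF\|
$$
on the domain of $T$, which is the Sobolev space $W^{2,2}\cap W_0^{1,2}$. Multiplication by $u$ is bounded on this space. Applying the last inequality to $F$ and to $uF$, we get
\begin{equation}\label{comm}
\|(uJ^*-J^*u)T^{-1}\|\le Ch^2 .
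\end{equation}

Choose $M>1+\max_\Pi|u|$, and put $B=T+M-u$ and $B_h=T_h+M-u$. Then
$$
B_h^{-1}J^*-J^*B^{-1}=B_h^{-1}\Big(T_h(T_h^{-1}J^*-J^*T^{-1})+(uJ^*-J^*u)T^{-1}\Big)TB^{-1}.
$$
The operators $B_h^{-1}$, $B_h^{-1}T_h$ and $TB^{-1}$ are uniformly bounded. By (\ref{free}) and (\ref{comm}), $\|JB_h^{-1}J^*-B^{-1}\|\le Ch^2$.

Summation by parts and part 2 give the inequalities of quadratic forms
$$
(1-Ch^2)B_h\le M-H_h^\Pi\le(1+Ch^2)B_h .
$$
Inversion reverses such inequalities, so $\|(M-H_h^\Pi)^{-1}-B_h^{-1}\|\le Ch^2$. Hence the compact self-adjoint operators
$$
\mathcal R_h=J(M-H_h^\Pi)^{-1}J^*,\qquad \mathcal R=(M-H^\Pi)^{-1}
$$
differ by $O(h^2)$ in norm. The statement on eigenvalues follows from the min--max principle. The statement for general $\lambda$ follows from the identity
$$
(H^\Pi-\lambda)^{-1}=-\mathcal R\big(1-(M-\lambda)\mathcal R\big)^{-1}
$$
and the same identity for $\mathcal R_h$. Theorem 4 is proved.

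\medskip
\noindent{\bf Example 1}. Let $g=0$, $w_1=w$ and $w_2=1/(\mu^2w)$, where $\mu>0$. Then $\varphi=\exp(z/w+\mu^2\bar zw)$ and $H=\partial\db-\mu^2$. The curve $\Gamma_h$ is the elliptic curve $\mathbb C^*/Q^{\mathbb Z}$ with $Q=\mu^2h^2/4$. Put
$$
M_e(w)=\prod_{j\ge0}\frac{2w+ehQ^j}{2w-ehQ^j}\cdot\frac{2+\bar eh\mu^2Q^jw}{2-\bar eh\mu^2Q^jw}.
$$
By (\ref{key}), $M_e(w/Q)=-M_e(w)$. For even $n+m$, the function $M_1^nM_i^m$ is therefore admissible, and it coincides with $\psi$ up to a factor independent of $w$. Up to normalization, these are the discrete massive exponentials of \cite{BTR} on the square lattice.

\end{document}
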